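# Pushforwards in the fibration of higher-order regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melliès and Moreau proved that the regular languages of simply typed λ-terms form a cartesian closed fibration. They asked for a classification of the *open* terms, those along which this fibration also has pushforwards, and conjectured a connection with linearity. We prove that no effective classification exists: the open terms are not recursively enumerable. Between tuples of words, we give a complete and decidable classification, which is a precise form of the conjectured connection. We also show that the least cartesian closed bifibration of languages containing the regular ones consists exactly of the arithmetical languages.

## 1. Introduction

Types are built from one base type $o$ using $\to$, $\times$ and $1$. Let $\mathrm{Tm}(A)$ be the set of closed terms of type $A$ modulo βη. Let $[\![-]\!]_Q$ be the interpretation in finite sets with $[\![o]\!]_Q=Q$. Following Salvati [8], a language $L\subseteq\mathrm{Tm}(A)$ is *regular* if, for some finite $Q$, membership of $t$ in $L$ depends only on $[\![t]\!]_Q$.

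### Previous results

Salvati established the basic closure properties and showed that direct images need not preserve regularity [8]. Moreau and Nguyễn gave equivalent definitions of the class [7].

The main theorem of Melliès and Moreau [5, Theorem C] says that $p:\mathbf{Reg}\to\mathbf{Lam}$, which sends a regular language to its type, is a cartesian closed fibration. Concretely, regular languages are closed under inverse images along terms, under products, and under
$$L\Rightarrow K=\{F: Ft\in K\text{ for all }t\in L\}.$$

A term $M:A\to B$ is *open* if $M(L)$ is regular for every regular $L$. Equivalently, $p$ has pushforwards along $M$, or $M$ induces an open map on profinite terms [5]. Global elements, projections and word homomorphisms are open, whereas the diagonal of $\mathrm{Nat}$ is not, and neither is evaluation in general [5, §8]. The conclusion of [5] asks for a complete classification of open terms and conjectures that openness is related to linearity. I know of no later progress on this question.

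For first-order tree homomorphisms, regularity of the image of a given regular language is decidable [1]. At higher order, emptiness of a given regular language is undecidable, by Loader's theorem [3]. The latter does not settle the status of openness, where the input is a term alone and all regular languages are quantified over.

### New results

We extend the description of $p$ from pullbacks to pushforwards. Put $\operatorname{ord}o=0$ and $\operatorname{ord}(A\to B)=\max(1+\operatorname{ord}A,\operatorname{ord}B)$.

**Theorem 1.** *From a two-counter machine one can compute types $A$ and $B$, of orders at most $8$ and $3$, and a term $M:A\to B$ that is open if and only if the machine does not halt. The term has the form $\lambda t.\lambda\vec f.\,t\,P_1\cdots P_6$, where $t$ does not occur in the $P_i$.*

*Hence openness is $\Pi^0_1$-hard, and the open terms are not recursively enumerable.*

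In particular, no type system or proof system with recursively enumerable derivations captures exactly the open terms. This rules out every effective notion of linearity as a characterization.

For words there is a classification. Call a function between products of free monoids *affine* if its components are concatenations of constant words and homomorphic images $h(u_i)$ of the arguments, with each argument used at most once overall.

Every word has a unique factorization
$$a_1u_1a_2u_2\cdots a_ru_r,\qquad a_1,\dots,a_r\text{ distinct letters},\quad u_j\in\{a_1,\dots,a_j\}^*.$$
Fixing the sequence $a_1,\dots,a_r$ in each component partitions a product of free monoids into finitely many *cells*. The words $u_j$ of all the components are the *coordinates* of the cell.

**Theorem 2.** *A term between finite products of Church word types is open if and only if it is an affine function of the coordinates on every cell. This property is decidable.*

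Finally, we determine what must be added to $p$ to obtain all pushforwards.

**Theorem 3.** *The least class of languages that contains the regular ones and is closed under $\times$, $\Rightarrow$, inverse images and direct images is the class of arithmetical languages. If $\Rightarrow$ is omitted, it is the class of recursively enumerable languages.*

Throughout we use the following facts from [5, 8]. Regular languages are closed under Boolean operations and inverse images. On word types they are the classical regular languages. On product types they are the finite unions of products of regular languages.

**Idea of Theorem 1.** We build a term whose inputs are tilings of trees with binders and whose output is the tiled tree (§2). Two families of tiles are offset by one level, so that a tree tiled by both encodes a halting computation (§3). If there is no such tree, a finite model can recover the tiling, and the term is open. If there is one, it hides a bit of the input. The direct image then quantifies existentially over arbitrarily many bits, which destroys regularity (§4).

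## 2. Tiling maps

### 2.1 Trees with binders

A *signature* $\Gamma$ is a finite list of symbols $f:A_1\to\dots\to A_k\to o$, where each $A_i$ is $o$ or $o\to o$. Variables of type $o$ are called *names*. A *tree* is a name or a term $f\,a_1\cdots a_k$, where each $a_i$ is a tree or an abstraction $\lambda x.s$ of a tree, according to $A_i$. Bound names are always chosen fresh. Through η-long normal forms, closed trees are the elements of $\mathrm{Tm}(T_\Gamma)$, where $T_\Gamma$ is the curried type $\Gamma\to o$. This type has order at most $3$.

A language of closed trees is *basic* if it has the form $\{s:[\![s]\!]^I\in F\}$, for one interpretation $I$ of $\Gamma$ over a nonempty finite set $Q$ and some $F\subseteq Q$. Since $[\![s]\!]_Q$ is the function $I\mapsto[\![s]\!]^I$, the regular languages are the finite unions of finite intersections of basic ones.

Let $V$ be a finite set of at least two *colours*. Let $e(s,\eta)$ be a function with finitely many values, defined on trees $s$ with a colouring $\eta$ of their free names. Define *views* by
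$$v_0(s,\eta)=e(s,\eta),\qquad v_{d+1}(x,\eta)=\eta(x),\qquad v_{d+1}(f\vec a,\eta)=(f,b_1,\dots,b_k).$$
Here $b_i=v_d(a_i,\eta)$ if $a_i$ is a tree, and $b_i$ is the function $c\mapsto v_d(s_i,\eta[x:=c])$ if $a_i=\lambda x.s_i$. Call $e$ *local* if it is a function of $(v_1,\dots,v_d)$ for some $d\ge1$.

Thus a local recursion may inspect a bounded top part of the tree and the colours of the names there. It may call itself on proper subtrees at bounded depth, under all colourings of the intervening binders. It can also tell whether a name in the top part is free, and if not which binder binds it, by varying those colourings.

**Lemma 4.** *If $e$ is local, then $\{s\text{ closed}:e(s)\in F\}$ is basic for every set $F$ of values.*

*Proof.* The tuples $v=(v_0,\dots,v_d)$ range over a finite set $Q$. The tuple of a name depends only on its colour $c$; call it $j(c)$. The tuple of $f\vec a$ is determined by $f$, the tuples of its tree arguments, and the functions $c\mapsto v(s_i,\eta[x:=c])$ for its abstraction arguments. Interpret $f$ by this rule, first precomposing each functional argument with $j$, and use arbitrary values on data that never occur. Induction gives $[\![s]\!]_{j\circ\eta}=v(s,\eta)$. ∎

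### 2.2 Clauses and tilings

*Clauses* are defined inductively. A clause is a tree in which some proper subtrees are replaced by *holes* $\Box[\Delta]$, each carrying a finite list $\Delta$ of clauses. Binders above a hole may bind names in its list. We write $\Box$ when the list is empty. The *pattern* of a clause is obtained by forgetting the lists.

For a clause $C$ whose holes carry $\Delta_1,\dots,\Delta_k$, define a type $\tau(C)$ and a term $|C|:\tau(C)$ by
$$\tau(C)=(\tau(\Delta_1)\to o)\to\dots\to(\tau(\Delta_k)\to o)\to o,$$
$$|C|=\lambda g_1\dots g_k.\;C\big[g_1|\Delta_1|,\dots,g_k|\Delta_k|\big].$$
Lists are read as sequences of curried arguments, and $C[\cdots]$ fills the holes of the pattern.

A *system* is a finite list $\mathcal P$ of closed clauses. Its *tiling map* is
$$M_{\mathcal P}=\lambda t.\lambda\Gamma.\;t\,|\mathcal P|\ :\ (\tau(\mathcal P)\to o)\to T_\Gamma .$$

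A *tiling* of a tree $s$ from a list $\Delta$ of available clauses consists of:

- an entry $C$ of $\Delta$, the first *tile*, with $s=C[s_1,\dots,s_k]$;
- for each $j$, a tiling of $s_j$ from the concatenated list $\Delta,\Delta_j$.

We say that the tile *supplies* $\Delta_j$ to its $j$th hole.

Take one variable of type $\tau(C)$ for each entry $C$ of $\Delta$. An η-long normal form of type $o$ in this context consists of a head variable and, for each hole of the corresponding clause, a normal form in the extended context. These normal forms are therefore exactly the tilings from $\Delta$. By induction, substituting the terms $|C|$ and normalizing gives the tiled tree. Hence **the inputs of $M_{\mathcal P}$ are exactly the tilings from $\mathcal P$, and $M_{\mathcal P}$ returns the tiled tree.**

The *shape* of a clause is its pattern with each occurrence of a free name replaced by $\bullet$. A tree *matches* a shape if it results from putting free names at the $\bullet$ positions and trees in the holes. A system is *decodable* if its clauses, including all nested ones, satisfy the following conditions.

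- **(D1)** No tree matches two different shapes.
- **(D2)** The entries of each list, including $\mathcal P$ itself, have different shapes.
- **(D3)** Each shape either occurs only among the entries of $\mathcal P$, or has a distinguished $\bullet$ position, its *key*. In the second case, in every clause of that shape, the name at the key is bound in the pattern of the immediately enclosing clause.

**Lemma 5.** *If $\mathcal P$ is decodable, then $M_{\mathcal P}$ is injective and open, and its range is basic.*

*Proof.* Give the binders in $\mathcal P$ distinct *formal names*. The *scope* of a hole is the set of formal names bound above it, in its own clause or in an enclosing one.

Fix a nonempty finite set $Q$. A *valuation* of a list assigns an element of $[\![\tau(C)]\!]_Q$ to each entry $C$. A tiling $t$, being a term, has a value $[\![t]\!]_\alpha\in Q$ under each valuation $\alpha$. Fix a valuation $\alpha_0$ of $\mathcal P$.

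A colour is a tuple $(h,\psi,\beta,b)$. Here $h$ is a hole occurring in $\mathcal P$, $\psi$ is a valuation of its list, $\beta$ assigns a bit to each name in its scope, and $b$ is a bit. (If there are no holes, use two dummy colours.) Define $e(s,\eta)\in Q\cup\{\mathrm{err}\}$ as follows. Any failure returns $\mathrm{err}$.

1. Find the shape matched by $s$. If it is the shape of an entry $C$ of $\mathcal P$, let $\phi=\alpha_0(C)$ and let $\beta$ be empty. Otherwise read the colour $(h,\psi,\beta,b)$ of the name at the key, find the clause $C$ of this shape in the list of $h$, and let $\phi=\psi(C)$.
2. At each $\bullet$ position, check that the last component of the colour of the name in $s$ equals the $\beta$-bit of the formal name in $C$.
3. Take each hole $h'$ of $C$, each valuation $\psi'$ of its list, and each extension $\beta'$ of $\beta$ to its scope. Evaluate the subtree at $h'$, giving each intervening binder $y$ the colour $(h',\psi',\beta',\beta'(y))$. Fail if any result is $\mathrm{err}$.
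4. Let $\kappa_{h'}(\psi')$ be the result in step 3 when $\beta'$ extends $\beta$ by zeros. Return $\phi$ applied to the functions $\kappa_{h'}$.

This function is local.

To analyse it, consider a finite sequence of steps down a branch of a partial tiling from $\mathcal P$. Step $k$ uses an available entry and enters one of its holes, a copy of a hole $h_k$ of the system. This determines a renaming $\theta_k$ from the scope of $h_k$ to actual names. The step supplies the entries $C\theta_k$, for $C$ in the list of $h_k$. Let $\Delta$ be the resulting list of available clauses.

Let $\alpha$ be a valuation of $\Delta$ extending $\alpha_0$, and write $\alpha_k$ for its restriction to the entries supplied at step $k\ge1$. Let $\gamma$ assign a bit to every actual name bound so far. Colour each name $x$ bound at step $k$ by
$$\eta_{\alpha,\gamma}(x)=(h_k,\alpha_k,\gamma\circ\theta_k,\gamma(x)).$$
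We claim that every tree $s$ over these names has at most one tiling from $\Delta$, and that:

- if it has a tiling $t$, then $e(s,\eta_{\alpha,\gamma})=[\![t]\!]_\alpha$ for all $\alpha,\gamma$;
- if it has none, then $e(s,\eta_{\alpha,\gamma})=\mathrm{err}$ for some $\alpha,\gamma$.

We argue by induction on $s$, for all sequences of steps at once. By (D1), the shape of the first tile is determined. If the shape has a key, then by (D3) the tile must have been supplied at the step that bound the name at the key. By (D2), there is thus at most one candidate entry. Step 1 of the procedure finds it, independently of $\alpha$ and $\gamma$.

Step 2 succeeds for all $\gamma$ exactly when the names in $s$ are those required by the candidate, because distinct names can receive different bits. In that case, the colourings in step 3 are exactly the $\eta_{\alpha',\gamma'}$ for the sequence extended by one step, with $\alpha',\gamma'$ extending $\alpha,\gamma$. The induction hypothesis applies to the subtrees in the holes. If one has no tiling, some $\alpha',\gamma'$ causes an error, and so does its restriction. Otherwise the tiling is unique and step 4 computes its value. This proves the claim.

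For the empty sequence, the claim and Lemma 4 show that $M_{\mathcal P}$ is injective and has basic range. They also show that the image of each set $\{t:[\![t]\!]_{\alpha_0}=q\}$ is basic. Every regular language of inputs is a finite union of finite intersections of such sets, with $\alpha_0$ and $q$ varying. Direct image along an injection commutes with these operations, so $M_{\mathcal P}$ is open. ∎

## 3. Two tilings simulate a machine

We present two-counter machines so that they act on their counters alternately. A machine has a finite set of *instructions*, some initial and some final, and a successor relation. Each instruction $\iota$ has an increment $\delta_\iota\in\{-1,0,1\}$ and is declared either *zero* or *positive*.

An *accepting run* is a successor path $\iota_1,\dots,\iota_l$, with $l\geq1$, from an initial to a final instruction, together with natural numbers satisfying
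$$\nu_{-1}=\nu_0=0,\qquad \nu_j=\nu_{j-2}+\delta_{\iota_j},\qquad \nu_j=0\iff\iota_j\text{ is a zero instruction}\qquad(1\le j\le l).$$
An ordinary two-counter machine is put in this form by inserting idle steps and guessing whether each new value is zero. Existence of an accepting run is therefore $\Sigma^0_1$-complete [6].

Fix a machine. Identify the signs $\pm$ with $\pm1$. Give an instruction the pair of signs $(\epsilon,\epsilon')=(-,-)$, $(-,+)$ or $(+,+)$ according as its increment is $-1$, $0$ or $1$. Then $\epsilon+\epsilon'=2\delta_\iota$.

### 3.1 The clauses

The signature $\Gamma$ contains
$$\top,\bot:o,\qquad \mathsf{ite}:o\to o\to o\to o,\qquad \mathsf{all},\#:(o\to o)\to o,$$
and the following *message symbols*:

| Arity | Symbols |
|---|---|
| 0 | $\mathsf{end}$, $w_4$ |
| 1 | $c$, $d_1$, $d_2$, $w_1^{\epsilon\epsilon'}$, $w_2^{\epsilon'}$, $w_3$, for all signs $\epsilon,\epsilon'$ |
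| 2 | the instructions |

A message symbol of arity $k$ takes one argument of type $o$ followed by $k$ arguments of type $o\to o$. A *message node* has the form $m\,x\,(\lambda y.s_1)\cdots(\lambda y.s_k)$ with $x$ a name. It *carries* $x$, and its *children* are $s_1,\dots,s_k$.

For $a$ of arity $k$, the *rule*
$$a(x)\xrightarrow{\,y,z\,}b_1(x_1)[\Delta_1],\dots,b_k(x_k)[\Delta_k]$$
denotes the clause $a\,x\,(\lambda y.B_1)\cdots(\lambda y.B_k)$, where
$$B_i=b_i\,x_i\,(\lambda z.\Box[\Delta_i])\cdots(\lambda z.\Box[\Delta_i])$$
has as many holes as the arity of $b_i$. So a rule covers a message node and its children. We omit empty lists and unused binder names, and write just $a(x)$ when $k=0$.

The list $\mathcal W(y,z)$ consists of the rules
$$w_2^{\epsilon'}(p_{-\epsilon'})\to w_3(z)\quad(\epsilon'=\pm),\tag{W1}$$
$$w_3(y)\to w_4(z).\tag{W2}$$

For $a\in\{c,d_1,d_2\}$, the list $\mathcal C_a$ consists of $\mathcal W(p_-,p_+)$ and the rules
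$$w_1^{\epsilon\epsilon'}(p_{-\epsilon})\to w_2^{\epsilon'}(p_{\epsilon'})\quad(\epsilon,\epsilon'=\pm),\tag{C1}$$
$$\iota(r)\xrightarrow{\,y,z\,}\iota'(r)\,[\mathcal W(y,z)],\ \ w_1^{\epsilon\epsilon'}(p_\epsilon)\,[\,w_4(y)\,].\tag{C2}$$
In (C2), $\iota$ ranges over the positive instructions if $a=c$ and over the zero instructions otherwise. The signs are those of $\iota$. The symbol $\iota'$ ranges over the successors of $\iota$, and also over $\mathsf{end}$ if $\iota$ is final. We call the nested rule $w_4(y)$ the *mark*.

The list $\mathcal R$ consists of $\mathsf{end}(r)$ and the rules
$$a(r)\xrightarrow{\,p_-,p_+\,}b(r)\,[\mathcal C_a],\tag{R}$$
where $(a,b)$ is $(c,c)$, $(c,d_1)$, $(d_1,d_2)$, or $(d_2,\iota)$ with $\iota$ initial.

Finally, define the closed clauses
$$G_0=\#\big(\lambda r.\,c\,r\,(\lambda z.\Box[\mathcal R])\big),\qquad G_1=\#\big(\lambda r.\,\Box[\mathcal R]\big),$$
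and the systems
$$\mathcal P_i=(\top,G_i),\qquad \mathcal P=\big(\top,\ \bot,\ \mathsf{ite}\,\Box\,\Box\,\Box,\ \mathsf{all}(\lambda x.\Box[x]),\ G_0,\ G_1\big).$$
The list in the $\mathsf{all}$ clause has one entry, the bare name $x$. Let $\Gamma'$ have two symbols $\#_0,\#_1$ in place of $\#$. Let $\mathcal P'$ be $\mathcal P$ with the root of $G_i$ relabelled $\#_i$.

The systems $\mathcal P_0$, $\mathcal P_1$ and $\mathcal P'$ are decodable. Different shapes differ at the root or in the symbol of a child, which gives (D1). Condition (D2) is immediate from the lists. For (D3), the key is the name carried by $w_3$ in (W1), the name carried by $w_1$ in (C2), and the name carried by the top node in every other rule. A bare name is its own key.

By Lemma 5, the range $K_i$ of $M_{\mathcal P_i}$ is basic.

### 3.2 Correctness

The mark is an assumption available on one branch only. This use of local assumptions is inspired by encodings of machines in proof search, such as Urzyczyn's [9].

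**Lemma 6.** *The intersection $K_0\cap K_1$ contains a tree with root $\#$ if and only if the machine has an accepting run.*

*Proof.* Suppose $S$ is such a tree, and call its tiling from $\mathcal P_i$ tiling $i$. The root has depth $0$.

Every node at depth $n\ge1$ is a message node, is the top of a rule in tiling $n\bmod2$, and is a bottom node of a tile in the other tiling. For $n=1$ this follows from the forms of $G_0$ and $G_1$. If it holds for a node, its children are covered by its rule, so they are message nodes. In the other tiling they fill holes, so they are tops of rules. We may therefore speak of *the rule at* a node.

The rules force a leftmost branch, the *spine*, labelled
$$\#\ c\cdots c\ d_1\ d_2\ \iota_1\cdots\iota_l\ \mathsf{end},$$
where $\iota_1,\dots,\iota_l$ is a successor path from an initial to a final instruction. Each instruction node has a *side branch* labelled $w_1w_2w_3w_4$, with its signs as superscripts. Identify spine nodes with their depths. Let $D$ be the depth of $d_2$, and call $1,\dots,D$ the *ruler nodes*.

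Put $\pi(n)=n$ for a ruler node $n$. For an instruction node $n$, let $\pi(n)$ be the ruler node that supplied its rule.

On a fixed branch, write $\langle n\rangle$ for the name bound at depth $n$ on that branch. Set $p_-(n)=\langle n\rangle$ and $p_+(n)=\langle n+1\rangle$. Then
$$p_\epsilon(k)=p_{-\epsilon}(k')\iff k'=k+\epsilon.\tag{1}$$
Through its first child, each ruler or instruction node $u$ supplies $\mathcal W(\langle u\rangle,\langle u+1\rangle)$, with $p_\pm=p_\pm(\pi(u))$.

Follow the side branch of an instruction node $n$ with signs $\epsilon,\epsilon'$.

1. Its $w_1$ node carries $p_\epsilon(\pi(n))$. By (1), the rule (C1) there comes from the ruler node $k=\pi(n)+\epsilon$.
2. Its $w_2$ node then carries $p_{\epsilon'}(k)$. The rule (W1) there comes from a spine node $u$ with $\pi(u)=k+\epsilon'$.
3. Its $w_3$ node then carries $\langle u+1\rangle$. The rule (W2) there comes from the node $u+1$.
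4. Its $w_4$ node then carries $\langle u+2\rangle$. The only mark available on this branch is $w_4(\langle n\rangle)$, so $u=n-2$.

Consequently
$$\pi(n-2)=\pi(n)+\epsilon+\epsilon'.\tag{2}$$
For $-1\le j\le l$ put $\nu_j=\lfloor(D-\pi(D+j))/2\rfloor$. Then $\nu_{-1}=\nu_0=0$, and (2) gives $\nu_j=\nu_{j-2}+\delta_{\iota_j}$. For $j\ge1$, we have $\nu_j=0$ exactly when $\pi(D+j)$ is labelled $d_1$ or $d_2$, that is, exactly when $\iota_j$ is a zero instruction. This is an accepting run.

Conversely, given an accepting run, put
$$D=2\max_j\nu_j+3,\qquad \pi(D+j)=D-2\nu_j-(j\bmod 2)\quad(-1\le j\le l),$$
where $j\bmod2\in\{0,1\}$. For $j=-1,0$ this agrees with $\pi(n)=n$. For each instruction node $n$ we have $2\le\pi(n)\le D$, $\pi(n)\equiv n\pmod2$, and (2). Also $1\le\pi(n)+\epsilon\le D$, since $\epsilon=+$ occurs only for increment $1$, and then $\pi(n)\le D-2$.

Build the spine with all its message nodes carrying $\langle0\rangle$. Build the side branches with the names in steps 1–4, taking $u=n-2$. Use rules from $\mathcal R$ at the ruler nodes and at $\mathsf{end}$. At an instruction node $n$ and at the four nodes of its side branch, use the rules supplied respectively by
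$$\pi(n),\quad \pi(n)+\epsilon,\quad n-2,\quad n-1,\quad n.$$
These five nodes have depths $n,\dots,n+4$. In each case the supplier has the same parity as the node, lies at least two levels above it, and supplies the required rule on that branch. So $G_0$ with the rules at even depths is a tiling, and so is $G_1$ with the rules at odd depths. ∎

## 4. Proof of Theorem 1

Let $M=M_{\mathcal P}$. It is computable from the machine and has the stated form. The types of (W1), (W2), (C1) and the mark have order at most $1$. Those of (C2), (R) and $G_i$ therefore have orders at most $3$, $5$ and $7$. So the domain of $M$ has order at most $8$.

### 4.1 If there is no accepting run, then $M$ is open

Let $M'=M_{\mathcal P'}$. It has the same domain as $M$ and is open by Lemma 5. The tree $Mt$ is obtained from $M't$ by erasing the subscripts of $\#_0$ and $\#_1$. We show that a finite model can restore them.

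For a tree $s=\#(\lambda r.s_1)$, possibly with free names, define a closed tree $s^\circ$ as follows. Keep the root and descend from $s_1$. At a message node carrying a name bound inside $s$, keep the node and continue to its children. At any other node, replace the whole subtree by $\top$.

*Claim. If a tiling from $\mathcal P$ uses $G_i$ at the root of a subtree $s$, then $s^\circ\in K_i$.*

Call an entry *internal* if it is supplied by this occurrence of $G_i$ or, recursively, by a tile using an internal entry. Internal entries are rules, and all their free names are bound inside $s$. Descend from $G_i$ for as long as the tiles use internal entries. All nodes of these tiles are kept in $s^\circ$.

Where the descent stops, the next tile uses an entry of $\mathcal P$ or an entry supplied above $s$. If this entry is a rule, its top node carries a name bound outside $s$. Otherwise its top is not a message node. In both cases the subtree is replaced by $\top$. So $G_i$, the internal tiles and $\top$ tile $s^\circ$, which proves the claim.

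For any tree, let $\sigma$ relabel each $\#$ node, with subtree $s$, by $\#_0$ if $s^\circ\in K_0$ and by $\#_1$ otherwise. By the claim and Lemma 6, $\sigma(Mt)=M't$ for every $t$. Erasing subscripts undoes $\sigma$, so for every language $L$,
$$M(L)=\sigma^{-1}(M'(L)).\tag{3}$$

It remains to show that $\sigma^{-1}$ preserves regularity. It suffices to treat a basic language, given by an interpretation $I$ of $\Gamma'$ over $Q$. Let $J$ be an interpretation over a finite set $Q'$ that recognizes $K_0$. Use the colours $Q\sqcup Q'$ and define a pair $(e_1,e_2)$ with values in $Q\times Q'$.

If $s=m\,x\,(\lambda y.s_1)\cdots(\lambda y.s_k)$ is a message node and $\eta(x)\in Q'$, put
$$e_2(s,\eta)=J(m)\big(\eta(x),g_1,\dots,g_k\big),\qquad g_i(q')=e_2(s_i,\eta[y:=q']).$$
In all other cases put $e_2(s,\eta)=J(\top)$.

Let $e_1$ be ordinary recursive evaluation under $I$, with binders ranging over $Q$ and a fixed default value for names coloured in $Q'$. At $s=\#(\lambda r.s_1)$ it uses $I(\#_0)$ if
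$$J(\#)\big(q'\mapsto e_2(s_1,\eta[r:=q'])\big)$$
is accepting for $K_0$, and $I(\#_1)$ otherwise.

When all free names of $s$ are coloured in $Q$, the last displayed value is $[\![s^\circ]\!]^J$. By induction, $e_1(s,\eta)=[\![\sigma s]\!]^I_\eta$ for all such colourings. The pair $(e_1,e_2)$ is local, so Lemma 4 gives the required regularity. By (3), $M$ is open.

### 4.2 If there is an accepting run, then $M$ is not open

By Lemma 6, some closed tree $S$ has a tiling beginning with $G_0$ and a tiling beginning with $G_1$.

Interpret the entries of $\mathcal P$ over $\{0,1\}$. The first four are true, false, if-then-else and universal quantification. The entry $G_i$ is the constant function with value $i$. Let $L$ be the regular language of tilings with value $1$.

A *formula* is a tree built from $\top,\bot,\mathsf{ite}$ and names $x_1,\dots,x_n$. Every Boolean function of $n$ variables is represented by a formula. For a nonempty set $\mathcal F$ of such functions, choose formulas $\psi_1,\dots,\psi_k$ representing its members. For a formula $\varphi$, put
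$$s_{\mathcal F}=\mathsf{ite}(S,\psi_1,\mathsf{ite}(S,\psi_2,\dots,\mathsf{ite}(S,\psi_{k-1},\psi_k)\dots)),$$
$$\Phi(\mathcal F,\varphi)=\mathsf{all}\big(\lambda x_1.\cdots\mathsf{all}(\lambda x_n.\ \mathsf{ite}(s_{\mathcal F},\varphi,\mathsf{ite}(\varphi,\bot,\top)))\big).$$
When $k=1$, the tree $s_{\mathcal F}$ is just $\psi_1$.

A tiling of $\Phi(\mathcal F,\varphi)$ is forced outside the copies of $S$. Each copy begins with $G_0$ or $G_1$, and these choices are free and independent. They select one $\psi_j$, and every $j$ can be selected. The tiling has value $1$ exactly when $\psi_j$ and $\varphi$ agree on all assignments. Thus
$$\Phi(\mathcal F,\varphi)\in M(L)\iff\varphi\text{ represents a member of }\mathcal F.\tag{4}$$

Suppose $M(L)$ were recognized over a finite set $Q$, and let $N$ be the number of interpretations of $\Gamma$ over $Q$. A tree with free names among $x_1,\dots,x_n$ has at most $|Q|^{N|Q|^n}$ possible denotations, as a function of the interpretation and the names. There are $2^{2^{2^n}}-1$ choices of $\mathcal F$.

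For large $n$, two different sets $\mathcal F,\mathcal F'$ therefore give trees $s_{\mathcal F},s_{\mathcal F'}$ with the same denotation. Then $\Phi(\mathcal F,\varphi)$ and $\Phi(\mathcal F',\varphi)$ have the same denotation for every $\varphi$, contradicting (4). Theorem 1 follows. ∎

**Remark (linearity).** The same count gives a strictly linear term that is not open. Let the target signature be $\top,\bot,\mathsf{ite},\mathsf{all}$ and a constant $S$. Let the source signature have an additional first symbol $g:o\to o$. The term $\lambda t.\,t\,(\lambda x.x)$ erases $g$.

Over $\{0,1,*\}$, interpret $S$ by $*$. Let $g$ send $*$ to $1$ and fix $0$ and $1$, and let the Boolean operations treat $*$ as false. The image of the language of terms with value $1$ satisfies (4), so it is not regular. In the other direction, doubling on Church numerals is open and is not a linear term.

## 5. Proof of Theorem 2

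Encode a word $b_1\cdots b_k$ as $\lambda\vec a\,x.\,b_1(\cdots(b_kx))$. With the opposite convention, reverse all words.

Affine functions preserve regularity by direct image. Indeed, the image of a product of nonempty regular languages is a product of concatenations of constants and homomorphic images of those languages.

The map $\chi$ from the coordinates of a cell to the corresponding input is affine and λ-definable. It therefore preserves regularity by both direct and inverse image. Since $M(L)=\bigcup_\chi M\chi(\chi^{-1}L)$, the term $M$ is open exactly when every $M\chi$ is open. This proves that the condition in Theorem 2 is sufficient.

For necessity, let $M$ be open and fix a cell. Concatenate the components of $M\chi$, separated by a fresh letter, to obtain an open function $F$ with a single output word. It suffices to prove that $F$ is affine. The number of separators is constant, so in an affine expression they occur only in the constants, and the expression splits into components.

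### Step 1: an expression for $F$

Consider expressions
$$E::=w\ \mid\ EE\ \mid\ u[b\mapsto E_b],$$
where $w$ is a constant word and $u$ is a coordinate. The last form replaces each letter $b$ of $u$ by the value of $E_b$. We show that $F$ is given by such an expression. This normal-form analysis is in the spirit of Zaionc [11].

Each component of the η-long normal form of $M$ has a body of type $o$. We claim that on the cell, each ground subterm evaluates to the value of an expression followed by a fixed ground variable. This is clear for a ground variable, and is preserved by applying an output letter.

The remaining case is an input word $a_1u_1\cdots a_ru_r$ applied to arguments $(\lambda x.U_b)_b$ and $U_0$. By induction, each $U_b$ is an expression $E_b$ followed by a variable. Say that $b$ *escapes* if this variable is not the bound variable $x$.

If no $a_j$ escapes, the result is the image of the input under $b\mapsto E_b$, followed by $U_0$. Otherwise, let $a_j$ be the first that escapes. The result is then the image of $a_1u_1\cdots a_{j-1}u_{j-1}$, followed by $U_{a_j}$. Both results have the claimed form.

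### Step 2: the length has degree at most one

The length of $F$ is a polynomial $P$, with coefficients in $\mathbb N$, in the letter counts of the coordinates. Restrict each coordinate to words $b_1^{n_1}\cdots b_k^{n_k}$, where $b_1,\dots,b_k$ lists its alphabet. Let each exponent range independently over a singleton or a final segment of $\mathbb N$. This is a regular set of inputs, so the resulting set of values of $P$ is ultimately periodic.

Suppose $P$ has degree at least two in one variable. Setting the others to $1$ gives an infinite set of values with unbounded gaps, a contradiction.

So $P$ is multilinear. Suppose some monomial contains two variables $x,y$. Setting the others to $1$ gives $P=axy+bx+cy+d$ with $a>0$, and
$$aP+bc-ad=(ax+c)(ay+b).$$
Dividing each factor by the gcd of its coefficients, we find that
$$Y=\{(a_1x+c_1)(a_2y+c_2):x,y\ge2\},\qquad a_i\ge1,\quad\gcd(a_i,c_i)=1,$$
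is ultimately periodic, say with period $N$.

By Dirichlet's theorem, both factors can be arbitrarily large primes. So $Y$ contains a progression $s+N\mathbb N$ with $\gcd(s,N)=1$. By Dirichlet's theorem again, $Y$ contains a prime. But every element of $Y$ is composite. Hence $\deg P\le1$.

The length of $u[b\mapsto E_b]$ is $\sum_b|u|_b\,|E_b|$, and no cancellation occurs. So in each outermost expression of this form, all the $E_b$ have constant length. An expression of constant length is a constant word, because its outermost substitution factors have length polynomials without constant term, which must then vanish. Thus $F$ is a concatenation of constants and homomorphic images of coordinates. Discard the homomorphisms that erase every letter.

### Step 3: merging repeated coordinates

Suppose a coordinate $u$ occurs twice. Two consecutive occurrences delimit a factor
$$Z=h(u)\,E\,h'(u),$$
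where $E$ does not involve $u$. Let $v$ contain every letter of the alphabet of $u$. Then $y=h(v)$ and $y'=h'(v)$ are nonempty. We claim that every value $z$ of $Z$ satisfies the equation of infinite words
$$y^\omega=z\,y'^{\,\omega}.\tag{5}$$

Fix the coordinates producing $z$, and let $u_0$ be the value of $u$. Let $u$ now range over $u_0v^*u_0$. The image under $F$ is a regular language of words
$$A_n\,y^n\,z\,y'^{\,n}\,B_n\qquad(n\ge0),$$
whose lengths increase strictly with $n$.

Choose $m\geq1$ such that all $m$th powers in its syntactic monoid are idempotent. In the word with $n=m$, insert either $y^{m|y'|}$ just before $z$, or $y'^{\,m|y|}$ just after $z$. Both results lie in the language and have the same length, so they are equal. Cancelling gives $y^{m|y'|}z=z\,y'^{\,m|y|}$, and iterating gives (5).

Let $\rho$ be the primitive root of $y$. The $|\rho|$ shifts of $\rho^\omega$ are distinct. So (5) implies:

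$(*)$ There is a proper prefix $\rho_0$ of $\rho$ such that all values of $Z$ lie in $\rho^*\rho_0$.

The length of $Z$ is a constant plus an additive function of each coordinate. By $(*)$, each letter contributes a multiple of $|\rho|$. Therefore
$$Z=g_1(u_{i_1})\cdots g_k(u_{i_k})\,\rho^{e}\rho_0,$$
where $e\ge0$ is constant, $u_{i_1},\dots,u_{i_k}$ are the distinct coordinates occurring in $Z$, and the $g_j$ are homomorphisms into $\rho^*$. This rewriting reduces the number of coordinate occurrences in $F$. Repeating it yields an affine expression.

### Decidability

For each cell, compute the expression of Step 1 and its length polynomial. Reject if the degree exceeds one. While some coordinate is repeated, test $(*)$: reject if it fails, and merge if it holds. Accept if every cell yields an affine expression.

The test is effective. For each candidate $\rho_0$, take a finite monoid recognizing $\rho^*\rho_0$. The tuple of images of a coordinate under the homomorphisms in $Z$ ranges over a computable submonoid of a finite power of this monoid. So only finitely many cases need checking.

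Steps 2 and 3 show that rejection implies non-openness. Acceptance exhibits $M$ as affine on every cell. ∎

## 6. Proof of Theorem 3

Regular languages are decidable, and normalization is computable. All four operations preserve arithmetical languages, and all but $\Rightarrow$ preserve recursively enumerable ones. This gives the upper bounds.

Let $\mathcal E$ be the closure of the regular languages under products, inverse images and direct images. We show that it contains every recursively enumerable language.

**Numbers.** Write $N=\mathrm{Nat}$. Equality on $N$ is the range of the diagonal, so it lies in $\mathcal E$. Polynomials with coefficients in $\mathbb N$ are λ-definable. By the Davis–Putnam–Robinson–Matiyasevich theorem [4], every recursively enumerable set of numbers has the form
$$\{n:\exists\vec m.\ P(n,\vec m)=P'(n,\vec m)\}$$
for two such polynomials. It is a direct image of an inverse image of equality, so it lies in $\mathcal E$.

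**Binary trees.** Let $T=(o\to o\to o)\to o\to o$ and $T'=(N\to N\to N)\to N\to N$. For $t\in\mathrm{Tm}(T)$, let $t'\in\mathrm{Tm}(T')$ be obtained by substituting $N$ for $o$. With variables $\ell:N\to o$, $b:o\to o\to N$ and $e:N$, define terms $F,H$ on $T'$ and $G$ on $T$ by
$$Fu=\lambda\ell\,b\,e.\ \ell\big(u\,(\lambda mn.\,b\,(\ell m)(\ell n))\,e\big),$$
$$Gt=\lambda\ell\,b\,e.\ t\,(\lambda xy.\,\ell(b\,x\,y))\,(\ell e),$$
$$Hu=u\,\big(\lambda mn.\,(m+n)^2+m+1\big)\,0.$$

Induction on trees gives $Ft'=Gt$. The map $F$ is injective. To see this, let $\lambda f e.U$ be the long normal form of $u$. The body of the long normal form of $Fu$ is obtained from $\ell\,U$ by recursively replacing each $f\,U_1U_2$ with $b\,(\ell U_1)(\ell U_2)$, and this is reversible. The computable map $t\mapsto Ht'$ is also injective, because the displayed polynomial is injective and never zero.

Let $X\subseteq\mathrm{Tm}(T)$ be recursively enumerable. Then so is $Y=\{Ht':t\in X\}$, and the two injectivity statements give
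$$X=G^{-1}\big(F(H^{-1}(Y))\big)\in\mathcal E.$$

**All types.** Statman's reducibility theorem says that for every product-free type $A$, some term $E:A\to T$ is injective on closed terms; see [2, §3.4] and [10]. This extends to all our types. Each is isomorphic to a finite product of product-free types, and tuples of trees embed in trees. A recursively enumerable $X\subseteq\mathrm{Tm}(A)$ equals $E^{-1}(E(X))$, where $E(X)$ is recursively enumerable. Hence $X\in\mathcal E$.

**Quantifiers.** Existential quantification over $N$ is direct image along a projection. Universal quantification of $X\subseteq\mathrm{Tm}(A\times N)$ over $N$ is the inverse image of $\mathrm{Tm}(N)\Rightarrow X$ along $\lambda x.\lambda n.(x,n)$. Every arithmetical language is obtained from a decidable one by finitely many such quantifications. ∎

## 7. Remaining questions

The types in Theorem 1 depend on the machine, and I do not claim that the orders $8$ and $3$ are minimal. The exact arithmetical complexity of openness is not determined here. Nor is the analogue of Theorem 2 for tuples of ranked trees.
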